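\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\cd}{\mathbf{CD}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\bd}{\mathit{bd}}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\eq}{\leftrightarrow}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Failure of Beth definability in first-order G\"odel logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beth's definability theorem is false for first-order G\"odel logic. A G\"odel
logic has the Beth property exactly when it is finite-valued, and the constant
domain extension of an intermediate propositional logic has it exactly when
that logic has finite depth. The property also fails in bi-intuitionistic
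predicate logic.
\end{abstract}

\section{Introduction}

We exhibit a sentence that defines a predicate implicitly, but not explicitly,
in first-order G\"odel logic $\G$. It does so in every logic between the
intuitionistic logic of constant domains $\cd$ and $\G$
(Theorem~\ref{main}). Starting from this example, we decide the Beth property
for all extensions of $\cd$ by propositional axioms (Theorem~\ref{depth}) and
for the G\"odel logics of all sets of truth values (Theorem~\ref{allV}).

The logic $\G$ takes its truth values in $[0,1]$, and its propositional part
is Dummett's $\LC$. Adding to intuitionistic predicate logic the scheme
\[
(D)\qquad \forall x(A\vee B)\to(A\vee\forall xB)\qquad(x\mbox{ not free in }A)
\]
gives $\cd$, and the further scheme $(A\to B)\vee(B\to A)$ gives $\G$
\cite{Horn,BPZ}. An argument of Kreisel \cite{Kreisel} establishes the Beth
property for every intermediate propositional logic. For predicate logics
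there are exceptions \cite{Schreiner}, and the property is normally obtained
from interpolation, as in the classical and intuitionistic cases.

Mints, Olkhovikov and Urquhart \cite{MOU} closed that route for $\cd$ by
refuting interpolation. They did not treat G\"odel logic, and Baaz, Gehrke and
van Gool \cite{BGG} later found that their implication has an interpolant in
$\G$. Khatami, Pourmahdian and Tavana \cite{KPT} assert that $\G$ has
interpolation for relational languages. This would yield the Beth property, so
our result contradicts it. Their separate assertion about $\G$ with the
operator $\Delta$ is not affected.

For $\cd$ itself, the Beth property was left open in \cite{MOU}, and a
preprint of Olkhovikov \cite{Olk} announces that it fails. In the version
known to us, however, the symbol implicitly defined is a propositional letter
$s$, and Kreisel's argument applies to such a letter even in predicate logic.
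If $T(s)\wedge T(s')\to(s\eq s')$ is provable, then substitution of $\top$ for
$s'$ and replacement of equivalents give $T(s)\to(s\eq T(\top))$. So that
example cannot work. The announced statement is nevertheless true, as a case
of Theorem~\ref{main}.

Our starting point is the idea behind the counterexample of \cite{MOU}. Over a
constant domain, auxiliary letters enable a sentence to compare the extension
of a predicate at one state with the extension of another predicate at a later
state. Formulas without these letters can be made blind to the comparison. We
also borrow from \cite{MOU} the use of a disjunct $S$ to mark the states at
which it is still false. Comparisons between two worlds had earlier served
Fine \cite{Fine} in refuting Beth's theorem for quantified modal logics.

The obstacle in our case is that the Beth property leaves no room for an
auxiliary letter. The predicate being defined must be its own auxiliary, and
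it must remain determined after the marker has become true. We therefore use
infinitely many markers. Each marker that is still false fixes one row of a
binary predicate $R$, and any such row determines all of $R$ through the
presence or absence of certain gaps among the truth values.

A second example concerns extensions of the language. Olkhovikov and Badia
\cite{OB} adapted \cite{MOU} to refute Craig interpolation for
bi-intuitionistic predicate logic. Their result leaves standing Rauszer's
claim \cite{Rauszer} that this logic has deductive interpolation. We refute
that claim, and the Beth property as well. In fact neither property can be
secured by adding any propositional connectives to $\cd$
(Theorem~\ref{connectives}). By contrast, in quantified modal logic
interpolation can be restored by hybrid operators, which name and bind worlds
\cite{ABM}.

Section~\ref{smodels} fixes the semantics. Section~\ref{sexample} gives the
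implicit definition, Section~\ref{sgaps} two preservation lemmas, and
Section~\ref{srefute} the pair of models that excludes an explicit definition.
The two classifications occupy Sections~\ref{sdepth} and~\ref{svalues}, and
Section~\ref{sconn} deals with new connectives.

\section{Model theory}\label{smodels}

Formulas are built from predicate letters by $\wedge,\vee,\to,\bot,\forall$
and $\exists$, without identity or function symbols. When a model is under
discussion, sentences may contain names for its individuals. A {\em logic} is
a set of formulas that contains intuitionistic predicate logic and is closed
under modus ponens, generalization and substitution for predicate letters. For
a propositional logic $L$, we write $\cd+L$ for the least logic containing
$\cd$ and $L$.

\begin{definition}
A sentence $T(R)$ {\em implicitly defines} the letter $R$ in a logic $\Lambda$
if, for a new letter $R'$,
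\[
\Lambda\vdash T(R)\wedge T(R')\to\forall\vec x(R\vec x\eq R'\vec x).
\]
An {\em explicit definition} is a formula $\Theta(\vec x)$ in the remaining
letters of $T$ such that
$\Lambda\vdash T(R)\to\forall\vec x(R\vec x\eq\Theta)$. The logic has the
{\em Beth property} if every implicitly defined letter has an explicit
definition.
\end{definition}

A {\em Kripke model} consists of a quasi-ordered set of states, a single
non-empty domain $D$, and extensions of the letters at each state that grow
along the ordering. Forcing $\Vdash$ is defined as usual; in particular
$w\Vdash\forall xA(x)$ if and only if $w\Vdash A(d)$ for all $d\in D$. A
{\em rooted} model has a least state, its base point. The logic $\cd$ is sound
for Kripke models and strongly complete for the rooted ones \cite{Gornemann}.

A {\em G\"odel set} is a closed set $V\subseteq[0,1]$ containing $0$ and $1$.
A {\em $V$-model} has a non-empty domain and gives each atomic sentence a
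value in $V$. The value $\val{A}$ of a compound sentence is found by reading
$\wedge,\vee,\forall,\exists$ as minimum, maximum, infimum and supremum, and
$\bot$ as the least value. The value $\val{A\to B}$ is $1$ if
$\val A\le\val B$, and is $\val B$ otherwise. Thus $\val{A\eq B}=1$ means
$\val A=\val B$. The logic $\G_V$ consists of the formulas that always take
the value $1$, and $\G=\G_{[0,1]}$. Each $\G_V$ contains $\cd+\LC$, and
$V'\subseteq V$ implies $\G_V\subseteq\G_{V'}$.

Put $\bd_0=\bot$ and $\bd_{n+1}=p_{n+1}\vee(p_{n+1}\to\bd_n)$. A propositional
logic has {\em finite depth} if it contains some $\bd_n$. The following known
facts are needed only for the two classifications.
\begin{enumerate}
\item[(F1)] An intermediate propositional logic that does not have finite
depth is contained in $\LC$ \cite{Hosoi}.
\item[(F2)] If $V$ is finite, then $\G_V=\cd+L$, where $L$ is the
propositional logic of $V$ \cite{BPZ}. This $L$ contains $\bd_{|V|-1}$.
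\item[(F3)] All uncountable G\"odel sets in which $0$ is isolated determine
the same logic \cite{BPZ}.
\end{enumerate}

\section{The Counterexample}\label{sexample}

We use a unary letter $S$, binary letters $Q$ and $R$, and a ternary letter
$P$. With the abbreviations
\[
O=\forall zSz,\qquad
H(x,x',z)=\forall y(Rzy\to Pxx'y)\to\exists y((Rzy\to O)\wedge Pxx'y),
\]
let $T(R)$ be the conjunction of the universal closures of
\begin{align}
&(O\to Rzy)\wedge(Rzy\vee(Rzy\to O)),\tag{T1}\\
&(Rzy\vee Sz)\eq Qzy,\tag{T2}\\
&(Rxx'\vee Sz)\eq(H(x,x',z)\vee Sz).\tag{T3}
\end{align}

\begin{lemma}\label{implicit}
The sentence $T(R)$ implicitly defines $R$ in $\cd$.
\end{lemma}

{\bf Proof.} By completeness and persistence, it is enough to show that $R$
and $R'$ have the same extension at any state $w$ that forces
$T(R)\wedge T(R')$. If $w\Vdash O$, both extensions are $D^2$ by (T1).

Otherwise choose $c\in D$ with $w\not\Vdash Sc$, and let $d\in D$. By (T2),
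\[
w\Vdash Rcd\iff w\Vdash Qcd\iff w\Vdash R'cd.
\]
If $w$ forces both $Rcd$ and $R'cd$, it forces their equivalence. If it forces
neither, then by (T1) it forces $Rcd\eq O$ and $R'cd\eq O$. As the domain is
constant, we conclude that $w\Vdash\forall y(Rcy\eq R'cy)$.

Let $H'$ be $H$ with $R'$ in place of $R$. Every occurrence of $R$ in
$H(a,b,c)$ has first argument $c$, so $w\Vdash H(a,b,c)\eq H'(a,b,c)$ for all
$a,b\in D$. Since $w\not\Vdash Sc$, (T3) gives
\[
w\Vdash Rab\iff w\Vdash H(a,b,c)\iff w\Vdash H'(a,b,c)\iff w\Vdash R'ab,
\]
as required. \qed

The meaning of $R$ is easiest to see when no state forces $O$. If
$w\Vdash T(R)$ and $w\not\Vdash Sc$, then $w\Vdash Rab$ says that there is no
$v\ge w$ with
\[
\{d\mid v\Vdash Pabd\}=\{d\mid w\Vdash Qcd\}.
\]
Like the condition $I(P,Q)$ of \cite{MOU}, this compares extensions at two
states. We shall prove that no formula in $P,Q,S$ expresses it.

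\section{Truncations and gaps}\label{sgaps}

In this section and the next, the truth values are
$V^\circ=\{-1\}\cup[0,1]$, with $\val\bot=-1$. This is a convenient copy of
the G\"odel set $\{0\}\cup[\frac12,1]$. We denote its logic by $\G^\circ$, so
that $\G\subseteq\G^\circ$.

The first lemma says that values below a given level do not depend on what
happens above it.

\begin{lemma}\label{truncation}
Let $0<c\le1$, and take two $V^\circ$-models with the same domain. If
$\min(\val A,c)$ is the same in both for every atomic sentence $A$, then it is
the same in both for every sentence $A$.
\end{lemma}

{\bf Proof.} The map $t\mapsto\min(t,c)$ commutes with non-empty infima and
suprema. Moreover, if $s=\min(\val A,c)$ and $t=\min(\val B,c)$, then
$\min(\val{A\to B},c)$ equals $c$ when $s\le t$, and equals $t$ otherwise. The
lemma follows by induction on $A$. \qed

The second lemma does the work that asimulations do in \cite{MOU}. It allows
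us to open gaps at points that are not values of sentences.

\begin{lemma}\label{gaps}
Let $\cal M$ be a $V^\circ$-model. Let $g:V^\circ\to V^\circ$ be strictly
increasing, fix $-1$ and $1$, and be continuous at $\val A_{\cal M}$ for every
sentence $A$. Form the model $g{\cal M}$ by applying $g$ to the values of the
atomic sentences. Then $\val A_{g{\cal M}}=g(\val A_{\cal M})$ for every
sentence $A$.
\end{lemma}

{\bf Proof.} We use induction on $A$. The connectives commute with $g$, since
they are defined from the ordering and its endpoints. For the universal
quantifier, $g$ is increasing and is continuous at
$\val{\forall xB}_{\cal M}=\inf_d\val{B(d)}_{\cal M}$, so
\[
\inf_d g(\val{B(d)}_{\cal M})=g(\val{\forall xB}_{\cal M}).
\]
The existential quantifier is treated in the same way, with suprema. \qed

\section{Refuting definability}\label{srefute}

Let $D=\Q\cap(0,1]$, and fix an injection $(a,b)\mapsto\lambda_{ab}$ of $D^2$
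into $D$.

\begin{definition}
For a family of reals $\xi=(\xi_c)_{c\in D}$ with $0<\xi_c<c$, the
$V^\circ$-model ${\cal M}_\xi$ for the letters $P,Q,S$ has domain $D$ and
\[
\val{Sc}=c,\qquad \val{Pabd}=\lambda_{ab}d,\qquad
\val{Qcd}=\begin{cases}1&\mbox{if }d>\xi_c,\\ c&\mbox{otherwise.}\end{cases}
\]
We put $\alpha_{abc}=\lambda_{ab}\xi_c$, so that $0<\alpha_{abc}<c$.
\end{definition}

\begin{lemma}\label{generic}
The family $\xi$ can be chosen so that the numbers $\alpha_{abc}$ are distinct
for distinct triples $(a,b,c)$, and none of them is the value of a sentence in
${\cal M}_\xi$.
\end{lemma}

{\bf Proof.} Choose the $\xi_c$ independently, each uniformly distributed on
$(0,c)$. For any sentence $A$, its value $\val A_\xi$ in ${\cal M}_\xi$ is a
Borel function of $\xi$. This follows by induction on $A$, because $D$ is
countable.

Fix $A$ and $a,b,c$. If $\val A_\xi=\alpha_{abc}$, then
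\[
\min(\val A_\xi,c)=\lambda_{ab}\xi_c .
\]
A change in $\xi_c$ affects only the atomic sentences $Qcd$, whose values are
always at least $c$. By Lemma~\ref{truncation}, the left side of the equation
does not depend on $\xi_c$. So once the other coordinates are fixed, at most
one $\xi_c$ satisfies the equation. By Fubini's theorem, the event
$\val A_\xi=\alpha_{abc}$ has probability zero.

For distinct triples, the equation $\alpha_{abc}=\alpha_{a'b'c'}$ is
impossible if $c=c'$, and has probability zero if $c\ne c'$. Only countably
many events have to be avoided, so almost every $\xi$ will do. \qed

Fix such a $\xi$ and write $\cal M$ for ${\cal M}_\xi$. Each $\xi_c$ is
irrational, since $\alpha_{abc}$ differs from every $\val{Pabd}$. Call a
relation $\rho\subseteq D^2$ {\em suitable} if
\[
(c,d)\in\rho\iff d>\xi_c\qquad\mbox{for all }c,d\in D\mbox{ with }c<1.
\]
Nothing is required of the pairs $(1,d)$.

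\begin{definition}
Let $\rho$ be suitable. Enumerate the infinite set
$\{\alpha_{abc}\mid(a,b)\notin\rho,\ c\in D\}$ without repetition as
$\beta_1,\beta_2,\dots$, and put
\[
g_\rho(-1)=-1,\qquad
g_\rho(t)=\frac12\Big(t+\sum_{\beta_n<t}2^{-n}\Big)\quad(0\le t\le1).
\]
The model ${\cal N}_\rho$ is $g_\rho{\cal M}$, expanded by setting
$\val{Rab}=1$ if $(a,b)\in\rho$ and $\val{Rab}=0$ otherwise.
\end{definition}

The function $g_\rho$ is strictly increasing, fixes $-1$, $0$ and $1$, and is
discontinuous exactly at the points $\beta_n$. Lemmas~\ref{generic}
and~\ref{gaps} therefore give
\begin{equation}\label{transfer}
\val A_{{\cal N}_\rho}=g_\rho(\val A_{\cal M})
\qquad\mbox{for every sentence $A$ in the letters }P,Q,S.
\end{equation}
Since the $\alpha_{abc}$ are distinct, $g_\rho$ is continuous at
$\alpha_{abc}$ if and only if $(a,b)\in\rho$.

\begin{lemma}\label{Ttrue}
For every suitable $\rho$, the sentence $T(R)$ has value $1$ in
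${\cal N}_\rho$.
\end{lemma}

{\bf Proof.} Write $g$ for $g_\rho$, and compute all values in
${\cal N}_\rho$. By (\ref{transfer}), $\val O=g(0)=0$. As $R$ takes only the
values $0$ and $1$, (T1) has value $1$.

Now let $c$ be the individual assigned to $z$. If $c=1$, both sides of (T2)
and of (T3) have value $1$, so assume $c<1$. Both sides of
$(Rcd\vee Sc)\eq Qcd$ have value $1$ if $d>\xi_c$, and value $g(c)$ otherwise.
This verifies (T2).

For (T3), fix $a,b$ and put $\alpha=\alpha_{abc}$. The antecedent and the
consequent of $H(a,b,c)$ have the respective values
\[
\inf_{d>\xi_c}g(\lambda_{ab}d)=g(\alpha+),\qquad
\sup_{d<\xi_c}g(\lambda_{ab}d)=g(\alpha-),
\]
the right and left limits of $g$ at $\alpha$. If $(a,b)\in\rho$, these limits
agree, so $\val{H(a,b,c)}=1=\val{Rab}$. If $(a,b)\notin\rho$, then
$g(\alpha+)>g(\alpha-)$, and hence $\val{H(a,b,c)}=g(\alpha-)<g(c)$. In this
case both sides of (T3) have value $g(c)$. \qed

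\begin{theorem}\label{main}
No logic $\Lambda$ with $\cd\subseteq\Lambda\subseteq\G^\circ$ has the Beth
property. In particular, first-order G\"odel logic does not have it.
\end{theorem}

{\bf Proof.} By Lemma~\ref{implicit}, $T(R)$ implicitly defines $R$ in
$\Lambda$. Suppose that $\Theta(x,y)$ is an explicit definition. By
Lemma~\ref{Ttrue}, $\Theta(1,1)$ and $R(1,1)$ have the same value in every
${\cal N}_\rho$. Choose suitable relations with $(1,1)\in\rho_1$ and
$(1,1)\notin\rho_2$. Then $\Theta(1,1)$ has value $1$ in ${\cal N}_{\rho_1}$.
By (\ref{transfer}) it has value $1$ in $\cal M$, and therefore in
${\cal N}_{\rho_2}$. But $R(1,1)$ has value $0$ there. \qed

The conflict with \cite{KPT} does not depend on allowing free variables in
interpolants. The sentence $\forall zRzz$ has value $1$ in
${\cal N}_{\rho_1}$ and value $0$ in ${\cal N}_{\rho_2}$, so the same argument
applies to any proposed interpolant between $T(R)\wedge\forall zRzz$ and
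$T(R')\to\forall zR'zz$.

\section{Finite depth}\label{sdepth}

The counterexample needs infinitely many levels of truth. We now show that a
bound on depth restores the Beth property. The proof combines Kreisel's
substitution with an induction on depth. A propositional relative of this
result, for infinitely many letters defined at once, is due to Bezhanishvili,
Moraschini and Raftery \cite{BMR}.

Let $\Lambda=\cd+L$. A {\em $\Lambda$-model} is a rooted Kripke model that
forces all instances of theorems of $L$ by sentences of its vocabulary. By the
strong completeness of $\cd$, a sentence is a theorem of $\Lambda$ if and only
if it is forced in all $\Lambda$-models for its vocabulary.

For the next three lemmas, assume that $\bd_{n+1}\in L$, that a sentence
$F(R)$ implicitly defines $R$ in $\Lambda$, and that $\Theta(\vec x)$ is an
explicit definition in $\Lambda+\bd_n$. Let $Z$ be the $R$-free sentence
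$F(\Theta)$. Substitution of $\Theta$ for $R'$ and replacement of equivalents
give
\begin{equation}\label{kreisel}
\Lambda\vdash F(R)\to\big(Z\eq\forall\vec x(R\vec x\eq\Theta)\big).
\end{equation}
Call a state {\em low} if it does not force $Z$. Call a $\Lambda$-model
{\em flat} if its base point is low and all its low states force the same
sentences.

\begin{lemma}\label{flat}
A $\Lambda$-model of $F(R)$ whose base point $w$ is low is flat.
\end{lemma}

{\bf Proof.} Let $v$ be low. By (\ref{kreisel}),
$v\not\Vdash\forall\vec x(R\vec x\eq\Theta)$. By the choice of $\Theta$, some
instance $B$ of $\bd_n$ is therefore not forced at $v$. For any sentence $A$
we have $w\Vdash A\vee(A\to B)$, this being an instance of $\bd_{n+1}$. If
$v\Vdash A$, the second disjunct fails at $w$, and so $w\Vdash A$. The
converse holds by persistence. \qed

Let $\cal K$ be a flat model for the $R$-free vocabulary, with base point $w$
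and domain $D$. We associate with it a classical structure ${\cal K}^c$ on
$D$. This has a predicate $[A]$ for each $R$-free formula $A(\vec x)$, true of
$\vec a$ when $w\Vdash A(\vec a)$.

Given relations $\rho,\rho'$ included in $[Z\to\Theta]$, expand $\cal K$ to
${\cal K}(\rho,\rho')$ as follows. At low states, $R$ and $R'$ have the
extensions $\rho$ and $\rho'$. At all other states, both have the extension of
$\Theta$. The assumed inclusions make these extensions grow along the
ordering.

For a formula $A$ of the expanded vocabulary, let $\widehat A$ result from
putting $\Theta$ for $R$ and $R'$. Define a classical formula $A^c$ by leaving
$\bot$ and the atoms in $R,R'$ unchanged, replacing every other atom $B$ by
$[B]$, commuting with $\wedge,\vee,\forall,\exists$, and setting
\[
(A\to B)^c=(A^c\to B^c)\wedge[Z\to(\widehat A\to\widehat B)].
\]

\begin{lemma}\label{expansion}
A low state of ${\cal K}(\rho,\rho')$ forces a sentence $A$ if and only if
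$({\cal K}^c,\rho,\rho')\models A^c$. Moreover, ${\cal K}(\rho,\rho')$ is a
$\Lambda$-model.
\end{lemma}

{\bf Proof.} A state that forces $Z$ forces $A\eq\widehat A$. We prove the
first claim by induction, where only implication needs attention. Let $v$ be
low. By the induction hypothesis, every low state $u\ge v$ that forces $A$
forces $B$ if and only if $A^c\to B^c$ is true; note that $v$ itself is such a
low state $u$. The corresponding condition on the remaining states above $v$
says that $v\Vdash Z\to(\widehat A\to\widehat B)$. By flatness, this is the
second conjunct of $(A\to B)^c$.

It follows that any sentence $A$ is forced at the same states as $\top$ if
$A^c$ is true, and at the same states as $Z\wedge\widehat A$ otherwise. So
every instance of a theorem of $L$ is forced at the same states as an instance
in the vocabulary of $\cal K$, that is, everywhere. \qed

Let $\tau(R)$ be the classical sentence
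$F(R)^c\wedge\forall\vec x(R\vec x\to[Z\to\Theta]\vec x)$.

\begin{lemma}\label{classical}
There is a classical formula $\delta(\vec x)$, without identity and in the
predicates $[A]$ alone, that defines $\rho$ in ${\cal K}^c$ whenever $\cal K$
is flat and $({\cal K}^c,\rho)\models\tau(R)$.
\end{lemma}

{\bf Proof.} By Lemma~\ref{expansion} and implicit definability, the sentence
\[
\varphi=\big(\tau(R)\wedge\tau(R')\to\forall\vec x(R\vec x\eq R'\vec x)\big)
\]
holds in ${\cal K}^c$ for every flat $\cal K$, however $R$ and $R'$ are
interpreted. Flat models, together with their predicates $[A]$, are the models
of a first-order theory $\Sigma$ with a sort for states and a sort for
individuals. This theory uses neither identity nor $R,R'$, and
$\Sigma\models\varphi$.

We may let both sorts range over one universe. Indeed, a model with sorts $W$
and $D$ can be replaced by one with universe $W\times D$, in which each
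argument place reads the appropriate coordinate. This preserves all sentences
without identity. Compactness and Craig's theorem for classical logic without
identity now give a sentence $\sigma$ in the predicates $[A]$ such that
$\Sigma\models\sigma$ and $\sigma\models\varphi$. Thus $\sigma$ holds in every
${\cal K}^c$, and $\sigma\wedge\tau(R)$ implicitly defines $R$ in classical
logic. Beth's theorem for that logic supplies $\delta$. \qed

\begin{theorem}\label{depth}
For an intermediate propositional logic $L$, the logic $\cd+L$ has the Beth
property if and only if $L$ has finite depth.
\end{theorem}

{\bf Proof.} If $L$ does not have finite depth, then $\cd+L\subseteq\G$ by
(F1), and Theorem~\ref{main} applies.

Conversely, we show by induction on $n$ that $\cd+L$ has the Beth property
whenever $\bd_n\in L$. We admit the inconsistent logic, which makes the case
$n=0$ trivial. For the step, the induction hypothesis provides a formula
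$\Theta$ as assumed above.

Write the formula $\delta$ of Lemma~\ref{classical} with
$\bot,\neg,\wedge,\forall$. Form $\delta^*$ by replacing $[A]$ by $A\vee Z$,
$\bot$ by $Z$, and negation by implication to $Z$. By induction on $\delta$,
every state that forces $Z$ forces $\delta^*(\vec a)$, and a low state of a
flat model $\cal K$ forces $\delta^*(\vec a)$ if and only if
${\cal K}^c\models\delta(\vec a)$. We claim that
\[
\Theta'=(Z\to\Theta)\wedge\delta^*
\]
is an explicit definition in $\Lambda$. It suffices to compare the extensions
of $R$ and $\Theta'$ at the base point $w$ of an arbitrary $\Lambda$-model of
$F(R)$.

If $w\Vdash Z$, both agree with that of $\Theta$, by (\ref{kreisel}). If $w$
is low, let $\rho$ be the extension of $R$ at $w$, and let $\cal K$ be the
$R$-free reduct. By Lemma~\ref{flat} and (\ref{kreisel}), $\cal K$ is flat,
$\rho$ is included in $[Z\to\Theta]$, and $R$ is interpreted as in
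${\cal K}(\rho,\rho)$. So $({\cal K}^c,\rho)\models\tau(R)$ by
Lemma~\ref{expansion}, and $\delta$ defines $\rho$. Hence $\rho$ is the
extension at $w$ of $\delta^*$, and also of $\Theta'$. \qed

\section{Other sets of truth values}\label{svalues}

Countable G\"odel sets need a different argument. We use the familiar device
of implicitly defining a non-arithmetical relation \cite{Mostowski}, together
with a fact exploited in \cite{BPZ}: a countable G\"odel set has no subset
ordered like $\Q$, since the suprema of its initial segments would be
uncountably many.

\begin{lemma}\label{countable}
If $V$ is countably infinite, then $\G_V$ lacks the Beth property.
\end{lemma}

{\bf Proof.} Take the finitely many axioms for the non-negative part of a
discretely ordered ring, and the axiom that each number has the form $2k$ or
$2k+1$. Write them with predicate letters for order, zero, successor, sum,
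product and a congruence that stands for equality. Add the closure of
$B\vee\neg B$ for the atom $B$ of each of these letters, and call the
conjunction $N$. Where $N$ has value $1$, these letters are two-valued and
describe, up to the congruence, a classical model with initial segment
$\mathbb N$. Between two elements at infinite distance there is a copy of
$\Q$, obtained by repeatedly taking midpoints.

Choose a strictly monotone sequence $(q_n)$ in $V\cap(0,1)$, with limit $q$.
Let $A\prec B$ abbreviate $(B\to A)\to B$, which has value $1$ exactly when
$\val A<\val B$ or $\val B=1$. With a new unary letter $E$, define a sentence
$M$ and a formula $S(z)$ by
\[
\begin{array}{lll}
M=\forall x\forall y(x<y\to(Ex\prec Ey)),& S(z)=Ez&\mbox{if $(q_n)$ increases,}\\
M=\forall x\forall y(x<y\to(Ey\prec Ex)),& S(z)=\forall xEx&\mbox{if $(q_n)$ decreases.}
\end{array}
\]
If $\val{N\wedge M}=1$, then $\val{S(a)}=1$ for every non-standard $a$.
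Otherwise the values of $E$ would be strictly monotone below $a$ in the first
case, and above some element in the second. Either way $V$ would contain a
copy of $\Q$.

Let $J(X,y)$ be an arithmetical formula, written with $\neg,\wedge,\forall$,
which says that $y$ belongs to the Turing jump of $X$. Form $J^*(z,y)$ by
replacing $Xt$ by $Rzt$, each arithmetical atom $B$ by $B\vee S(z)$, and
negation by implication to $S(z)$. Let $F(R)$ be the conjunction of $N$, $M$
and the closures of
\[
\mathrm{Zero}(z)\to(Rzy\eq S(z)),\qquad
\mathrm{Succ}(z,z')\to\big(Rz'y\eq(S(z')\vee J^*(z,y))\big).
\]

Suppose that $F(R)$ and $F(R')$ both have value $1$. Then
$\val{Rab}=\val{R'ab}$ for standard $a$, by induction on $a$. For non-standard
$a$ both values are $1$, because $a$ has a predecessor and $\val{S(a)}=1$.

This shows that $F$ implicitly defines $R$ in $\G_V$. For if the required
implication had value less than $1$, we could choose a real $r\notin V$
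between the values of its consequent and its antecedent. Raising all values
above $r$ to $1$ commutes with the connectives and, as $V$ is closed, with the
quantifiers. We would obtain a model of the kind just excluded.

Now take the standard model of arithmetic with $\val{En}=q_n$. Put
$\val{Rnm}=1$ if $m$ belongs to the $n$th jump $\emptyset^{(n)}$, and
$\val{Rnm}=\val{S(n)}$ otherwise. Then $J^*(n,m)$ has value $1$ if
$m\in\emptyset^{(n+1)}$, and value $\val{S(n)}$ otherwise. Since
$\val{S(n)}\le\val{S(n+1)}<1$, the sentence $F(R)$ has value $1$.

All values in this model lie in the closed set $\{0,1,q,q_0,q_1,\dots\}$,
whose ordering is recursive in its evident numbering. By induction on an
$R$-free formula $\Theta$, the relation $\val{\Theta(\vec n)}=t$ is
arithmetical. An explicit definition would thus make
$\{(n,m)\mid m\in\emptyset^{(n)}\}$ arithmetical, which it is not. \qed

\begin{theorem}\label{allV}
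The logic $\G_V$ has the Beth property if and only if $V$ is finite.
\end{theorem}

{\bf Proof.} The finite case follows from (F2) and Theorem~\ref{depth}, and
the countably infinite case is Lemma~\ref{countable}. If $V$ is uncountable,
so is $V'=\{0\}\cup(V\cap[\varepsilon,1])$ for some $\varepsilon>0$. By (F3),
$\G_V\subseteq\G_{V'}=\G^\circ$, and Theorem~\ref{main} applies. \qed

\section{Adding connectives}\label{sconn}

We return to arbitrary Kripke models, which need not be linear or rooted. A
$k$-ary {\em connective} is an operation $C$ that assigns to every
quasi-ordered set and every $k$ of its subsets a further subset, and that
commutes with isomorphisms. The states forcing $C(A_1,\dots,A_k)$ are found by
applying $C$ to the sets of states forcing $A_1,\dots,A_k$. Bi-intuitionistic
logic arises by adding co-implication, which is forced at $w$ when some
$v\le w$ forces $A_1$ but not $A_2$. Other examples are Boolean negation, the
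tense operators, ``since'' and ``until'', and the universal modality.

Let $Q$ now be unary, $R$ binary and $P$ ternary. Let $U_0(R)$ be the
conjunction of
\[
\forall z\forall y(Rzy\vee\neg Rzy),\qquad
\forall z\neg\neg\forall y(Rzy\to Qy),\qquad
\neg\forall z\exists y(Qy\wedge\neg Rzy).
\]
For a formula $A(y)$, write $K(R,A)$ for
$\forall z\neg\neg\forall y(Rzy\to A(y))$, and put
\[
U(R)=U_0(R)\wedge\forall x\forall x'\big(Rxx'\eq K(R,Pxx'y)\big).
\]

\begin{lemma}\label{Uimplicit}
For each formula $A(y)$, the logic $\cd$ proves
$U_0(R)\wedge U_0(R')\to(K(R,A)\eq K(R',A))$. Hence $U(R)$ implicitly defines
$R$ in $\cd$.
\end{lemma}

{\bf Proof.} Let $w\Vdash U_0(R)\wedge U_0(R')$. By the first conjunct, the
rows $R_c=\{d\mid w\Vdash Rcd\}$ and $R'_c$ do not change above $w$. Given
$c$, the second conjunct provides $v\ge w$ at which the extension of $Q$
includes $R_c$. By the third conjunct for $R'$, this extension is included in
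some $R'_{c'}$. So each row of $R$ lies in a row of $R'$, and by symmetry each
row of $R'$ lies in a row of $R$. The equivalence follows. \qed

Our next structures take the place of the quasi-partitions of \cite{MOU}.

\begin{definition}
A {\em pair} is $(q,p)$ with $q\subseteq\Q$ and $p\subseteq q^3$. Pairs are
ordered by inclusion in both coordinates. The {\em trace} of $(q,p)$ on a
finite set $B\subseteq\Q$ is $(q\cap B,p\cap B^3)$.
\begin{enumerate}
\item A pair is {\em admissible} if $q$ is bounded above, and
$p_{ab}=\{d\mid(a,b,d)\in p\}$ is bounded below whenever $a\le b$.
\item It is {\em rich} if it is admissible and, for each finite
$B\subseteq q$, every extension of the structure $(B,p\cap B^3)$ by one new
point is realized by a point of $q\smallsetminus B$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{rich}
Let $B\subseteq\Q$ be finite.
\begin{enumerate}
\item Every admissible pair lies below a rich pair with the same trace on $B$.
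\item Let $s$ be rich, and let $(q_1,p_1)$ be a pair with $q_1\subseteq B$. If
$(q_1,p_1)$ lies above (below) the trace of $s$ on $B$, then it is the trace
of a rich pair above (below) $s$.
\end{enumerate}
\end{lemma}

{\bf Proof.} {\it Part 1.} Given $(q,p)$, choose a bounded open interval $I$
of rationals above $q\cup B$. Add points of $I$ one at a time. Let each
realize one prescribed extension of a finite set $B_0$ of points already
present, and let it enter no triple with an earlier point outside $B_0$. Only
countably many demands arise, so all can be met in $\omega$ steps. In the
resulting pair $(q',p')$, the set $q'$ is bounded above. The set
$p'_{ab}\cap q$ equals $p_{ab}$ if $a,b\in q$, and is finite otherwise, while
the rest of $p'_{ab}$ lies in $I$. So $(q',p')$ is rich, and its trace on $B$
is that of $(q,p)$.

{\it Part 2.} Let $s=(q,p)$. To go up, apply Part 1 to the admissible pair
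$(q\cup q_1,p\cup p_1)$. To go down, take
\[
q'=(q\smallsetminus B)\cup q_1,\qquad
p'=\big((p\cap(q')^3)\smallsetminus B^3\big)\cup p_1 .
\]
This pair lies below $s$, so it is admissible. A witness to the richness of
$s$ can always be found outside $B$, by first adding $q\cap B$ to the finite
set concerned. Triples from $q'$ that contain such a witness have not been
altered. So $(q',p')$ is rich. \qed

We now unravel the rich pairs in both directions. Let $\kappa=2^{\aleph_0}$,
which bounds their number. Build a tree with oriented edges and with nodes
labelled by rich pairs, so that a node labelled $s$ has $\kappa$ upper
neighbours labelled $s'$ for each rich $s'\ge s$, has $\kappa$ lower
neighbours labelled $s'$ for each rich $s'\le s$, and has no other neighbours.
It suffices to start with one node and attach new neighbours in $\omega$
rounds.

The Kripke model $\cal T$ has these nodes as its states, with $t\le t'$ when
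an upward path, possibly empty, leads from $t$ to $t'$. Its domain is $\Q$. At
a node labelled $(q,p)$, the letters $Q$ and $P$ have the extensions $q$ and
$p$. At every node, $Rab$ is forced if and only if $b<a$.

\begin{lemma}\label{Utrue}
Every state of $\cal T$ forces $U(R)$.
\end{lemma}

{\bf Proof.} The first conjunct of $U_0$ is clear, and the third holds because
each $q$ is bounded above. Let a node be labelled $(q,p)$, and let $c\in\Q$
and $R_c=\{d\in\Q\mid d<c\}$. The pair $(q\cup R_c,p)$ is admissible. By
Lemma~\ref{rich}, some upper neighbour forces $\forall y(Rcy\to Qy)$. This
gives the second conjunct.

If $b<a$, then $(q\cup R_c\cup\{a,b\},\ p\cup(\{a\}\times\{b\}\times R_c))$ is
admissible, and in the same way $K(R,Paby)$ is forced everywhere. If $a\le b$,
every $p_{ab}$ is bounded below and so includes no $R_c$. Then $K(R,Paby)$ is
forced nowhere. \qed

The {\em diagram} of a tuple $\vec a$ at a node labelled $(q,p)$ records which
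of its entries are equal, which lie in $q$, and which triples of them lie
in~$p$.

\begin{lemma}\label{diagrams}
Suppose that $\vec a$ at $t$ and $\vec b$ at $t'$ have the same diagram.
\begin{enumerate}
\item There is an automorphism $f$ of the oriented tree such that $f(t)=t'$
and, for every node $u$, the diagram of $\vec a$ at $u$ is that of $\vec b$ at
$f(u)$.
\item For every formula $A$ in the letters $P,Q$, with arbitrary connectives,
$t\Vdash A(\vec a)$ if and only if $t'\Vdash A(\vec b)$.
\end{enumerate}
\end{lemma}

{\bf Proof.} {\it Part 1.} Define $f$ by recursion on the distance from $t$,
and suppose $f(u)$ is defined. By Lemma~\ref{rich}, the diagrams of $\vec a$
at the upper neighbours of $u$ are exactly those above its diagram at $u$, and
each occurs $\kappa$ times. The corresponding statement holds for lower
neighbours, and both hold for $\vec b$ at $f(u)$. Discarding the one neighbour
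already matched, if there is one, does not change these cardinalities. So the
remaining neighbours of $u$ and $f(u)$ can be matched bijectively, respecting
direction and diagram.

{\it Part 2.} We use induction on $A$, for all nodes and tuples at once. The
atomic case is immediate. If $A=C(A_1,\dots,A_k)$, then by the induction
hypothesis $f$ maps the set of nodes forcing $A_i(\vec a)$ onto the set of
nodes forcing $A_i(\vec b)$. Since $C$ commutes with $f$, the same holds for
$A$.

For the quantifiers it is enough, by symmetry, to find for each $d$ an $e$
such that $\vec a,d$ at $t$ and $\vec b,e$ at $t'$ have the same diagram. If
$d=a_i$, take $e=b_i$. If $d$ is new and $t\not\Vdash Qd$, take a new $e$
above the extension of $Q$ at $t'$. If $d$ is new and $t\Vdash Qd$, use the
richness of the label of $t'$. \qed

A sentence $B$ is a {\em global consequence} of $A$ if every model that forces
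$A$ everywhere forces $B$ everywhere. {\em Deductive interpolation} asks in
this case for a sentence in the common letters that is a global consequence of
$A$ and has $B$ as a global consequence.

\begin{theorem}\label{connectives}
Extend $\cd$ by any collection of connectives, interpreted over all Kripke
models with constant domain. The resulting logic lacks the Beth property, even
if the explicit definition need only be a global consequence of the implicit
one, and it lacks deductive interpolation. In particular, this holds for
bi-intuitionistic predicate logic.
\end{theorem}

{\bf Proof.} By Lemmas~\ref{Uimplicit} and~\ref{Utrue}, $U(R)$ implicitly
defines $R$ and is forced throughout $\cal T$. Fix a node $t$ and rationals
$b<a$ above the extension of $Q$ at $t$. The tuples $(a,b)$ and $(b,a)$ have
the same diagram at $t$, yet $t\Vdash Rab$ and $t\not\Vdash Rba$. By
Lemma~\ref{diagrams}, no formula in $P,Q$ is equivalent to $R$ in $\cal T$.

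For interpolation, let $E$ be a unary letter and put
\[
A=U_0(R)\wedge K(R,Ey),\qquad B=U_0(R')\to K(R',Ey).
\]
By Lemma~\ref{Uimplicit}, $A\to B$ is a theorem of $\cd$. Suppose that
$\Theta$, in the letters $Q,E$, is a deductive interpolant. When $Ey$ is read
as $Paby$, the sentence $A$ is forced throughout $\cal T$, and hence so is
$\Theta$. By both parts of Lemma~\ref{diagrams}, $\Theta$ is still forced
throughout when $Ey$ is read as $Pbay$. But under this reading, with $R'$
interpreted as $R$, no state forces $B$. \qed

\end{document}
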